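# Extensors as denominators: irreducible fractions beyond Morita equivalence

Claude

*Autonomous unpublished manuscript*

**Résumé.** Le calcul de fractions simplifié de Pradines s'étend aux extenseurs à noyaux discrets, et à aucune autre classe de Serre non triviale de noyaux. Pour une source régulière, l'inversion de tous les extenseurs donne les morphismes entre faisceaux d'orbites.

**Abstract.** Pradines showed that inverting the surmersive equivalences of smooth groupoids gives a category whose arrows have unique irreducible representatives. We extend this theorem to the larger class of extensors with discrete kernels. The arrows are then coherent families of germs of Lie algebroid morphisms, and each has a terminal fraction. No other non-trivial Serre class of kernels admits such a calculus. When all extensors are inverted, the arrows out of a regular groupoid are the morphisms of orbit sheaves, and this fails without regularity.

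## 0. Introduction

This paper starts from the main theorem of Pradines [P, Prop. 10.3 and Th.–Def. 10.1]. That theorem describes the category obtained from smooth groupoids by inverting the surmersive equivalences. Each arrow has a unique irreducible fraction, which is a Hilsum–Skandalis bibundle, and an arrow is invertible exactly when its numerator is an equivalence too.

The description has since been extended to bicategories [Pr], to general sites [R, MZ] and to higher groupoids [RZ]. In these extensions the denominators are still equivalences. In Appendix A.2 of [P], Pradines proposes to enlarge the class of denominators to his *extensors*, or to intermediate classes, and leaves this for further study. An extensor is the groupoid form of a gerbe: it may forget a smooth bundle of isotropy groups. The closest work we know is that of Trentinaglia [T], who inverts such functors in a modified category (see the Appendix).

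We determine how far the simplified calculus extends in this direction. For extensors with discrete kernels, Theorem–Definition 6.1 describes all arrows, their irreducible fractions and the invertible arrows, with no hypothesis on the groupoids. It also shows that the simplicial localization has no higher homotopy. The tool is a groupoid of germs of local functors, which takes the place of the bibundle.

Theorem 7.1 shows that this extension is optimal. Among the classes of extensors defined by a Serre class of kernel groups, exactly two admit even a weak form of the calculus: that of [P] and ours.

As an application we invert all extensors. For a regular source the arrows are the morphisms of orbit sheaves (Theorem 8.1). In particular the morphisms of pseudogroups, like the bibundles, are the arrows of a category of fractions.

## 1. Smooth groupoids and extensors.

We use the vocabulary of [P]. Manifolds need not be Hausdorff, second countable or of constant dimension, so groupoids of germs are allowed. A *surmersion* is a surjective submersion. The category of smooth groupoids and smooth functors is denoted by $\mathbf{GD}$.

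The base $G_0$ of $G$ is identified with the set of units. Source and target are $\alpha$ and $\beta$, and $gh$ is defined when $\alpha g=\beta h$. The map $f_0$ induced by a functor $f$ on the bases is its *objector*. We write $f\cong g$ when there is a smooth natural isomorphism between $f$ and $g$. *Full* means full as an abstract functor. A functor is *étale* if it is a local diffeomorphism on arrows and on objects.

If $b:B\to G_0$ is transversal to the orbits, the induced groupoid $b^*G=B\times_{G_0}G\times_{G_0}B$ is smooth. A functor $f:K\to G$ gives a map
$$\bar f=(\beta,f,\alpha):K\to f_0^*G .$$
It is an *equivalence* if $f_0$ is transversal to the orbits and meets all of them, and $\bar f$ is a diffeomorphism.

**Definition 1.1.** A functor $q:K\to H$ is an *extensor* if $q_0$ and $\bar q$ are surmersions. Its *kernel group* at $z\in K_0$ is the Lie group $N_z=\bar q^{\,-1}(z,q_0z,z)$. The extensor is *discrete* if all $N_z$ are discrete, and is an *s-equivalence* if they are all trivial.

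The fibres of $\bar q$ are translates of the $N_z$. So $q$ is discrete if and only if $\bar q$ is étale. In particular, étale extensors are discrete.

We use the following part of [P, Prop. 10.4 and Th.–Def. 10.1].

**(P)** *Once the s-equivalences are inverted, every equivalence becomes invertible, and two functors $f,g$ become equal if and only if $f\cong g$.*

We also use the *expansion* of a functor $f:K\to G$ [P, §8]. Let $K^+$ be induced from $K$ on the base $\{(z,g):\alpha g=f_0z\}$, and let $d:K^+\to K$ be the projection, which is an s-equivalence. The expansion is
$$f^+:K^+\to G,\qquad \big((z',g'),k,(z,g)\big)\mapsto g'f(k)g^{-1}.$$
We have $f^+\cong fd$. The objector of $f^+$ is a surmersion when $f_0$ is transversal to the orbits and meets all of them.

**Proposition 1.1.** *The base change of an extensor along any smooth functor exists in $\mathbf{GD}$. It is an extensor, and its kernel groups are among those of the given one. A composite $qr$ of extensors is an extensor, and its kernel groups are extensions of those of $q$ by those of $r$.*

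*Proof.* Let $q:K\to H$ be an extensor and $H'\to H$ a functor. Since $q$ and $q_0$ are surmersions, $K'=K\times_HH'$ and its base are manifolds. For the projection $q':K'\to H'$, the maps $q'_0$ and $\bar q'$ are base changes of $q_0$ and $\bar q$. Hence the source map of $K'$ is a submersion, and the first two assertions follow.

The map $\overline{qr}$ is $\bar r$ followed by a base change of $\bar q$. Finally, $\bar r$ restricts to a surmersion $N_z(qr)\to N_{r_0z}(q)$ with kernel $N_z(r)$. ∎

## 2. Classes of denominators.

**Definition 2.1.** A *Serre class* is a class $\mathcal C$ of Lie groups containing the trivial group and stable under isomorphisms, closed subgroups, quotients by closed normal subgroups, and extensions. We denote by $\Sigma_{\mathcal C}$ the class of extensors whose kernel groups lie in $\mathcal C$.

The classes of trivial, of discrete and of all Lie groups give classes denoted $\Sigma_s\subset\Sigma_d\subset\Sigma_e$. Finite groups and compact groups are other examples.

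Fix $\Sigma=\Sigma_{\mathcal C}$ and let $\gamma:\mathbf{GD}\to\mathbf{GD}[\Sigma^{-1}]$ be the localization, formed in a larger universe if necessary. A *fraction* from $H$ to $G$ is a pair $(p,q)$ of functors
$$H\xleftarrow{\ q\ }K\xrightarrow{\ p\ }G,\qquad q\in\Sigma .$$
It *represents* $\gamma(p)\gamma(q)^{-1}$. A morphism $(p',q')\to(p,q)$ is any smooth functor $m$ with $pm=p'$ and $qm=q'$. This defines a category $\mathrm{Fr}(H,G)$.

The next statement is a standard fact about classes stable under base change [J, N].

**Proposition 2.1.** *The arrows $H\to G$ of $\mathbf{GD}[\Sigma^{-1}]$ are the connected components of $\mathrm{Fr}(H,G)$. They compose by fibred product.*

*Proof.* Fibred products of fractions exist by Proposition 1.1 and are functorial in both factors. So the components form a category, which receives $\mathbf{GD}$ by $f\mapsto(f,1)$.

For $q\in\Sigma$, the fractions $(q,1)$ and $(1,q)$ are inverse to each other. Indeed one composite is $(q,q)$, which maps to $(1,1)$ by $q$. The other is the pair of projections of $K\times_HK$, which receives the diagonal from $(1,1)$.

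Since $(p,q)=(p,1)(1,q)$, a functor $F$ inverting $\Sigma$ can only extend by $(p,q)\mapsto F(p)F(q)^{-1}$. This formula respects fibred products. It is constant on components because $F(m)=F(q)^{-1}F(q')$ is invertible. ∎

In particular the set of orbits is a functor on $\mathbf{GD}[\Sigma^{-1}]$, since extensors are bijective on orbits.

Now let $q:K\to H$ be a functor such that $q_0$ is a surmersion and $\bar q$ is étale. Let $b:B\to H_0$ be the étale space of germs of local sections of $q_0$. Let $K^\flat$ be the groupoid induced from $K$ along the evaluation map $B\to K_0$, and let $e:K^\flat\to K$ be the projection.

**Proposition 2.2.**

(i) *$K^\flat$ is smooth, $qe$ is étale, and $e$ is full and surjective on objects.*

(ii) *If $q':L\to H$ is étale, every functor $m:L\to K$ over $H$ lifts uniquely through $e$.*

(iii) *If $q$ is an extensor, then $qe$ is an extensor and $e$ is an equivalence.*

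*Proof.* We have $K^\flat=K\times_{q_0^*H}b^*H$, so $\overline{qe}$ is a base change of $\bar q$. The functor $b^*H\to H$ is étale, and a local section of $q_0$ passes through every point of $K_0$. This gives (i) and the first half of (iii).

In (ii), the lift must send $z$ to the germ of $m_0\circ(q'_0)^{-1}$, where the local inverse is taken at $z$. This determines the lift on arrows as well.

Finally, the target map $B\times_{K_0}K\to K_0$ is a base change of $\bar q$ followed by the surmersion $B\times_{H_0}H\times_{H_0}K_0\to K_0$. So $e_0$ is transversal to the orbits. ∎

Call a fraction *étale* if its denominator is an étale extensor. For $\Sigma=\Sigma_d$, Proposition 2.2 says that $(p,q)\mapsto(pe,qe)$ is right adjoint to the inclusion of the étale fractions in $\mathrm{Fr}(H,G)$.

## 3. The groupoid of germs of local functors.

Fix smooth groupoids $H$ and $G$.

**Definition 3.1.** A *local functor* is a smooth map $u$ from an open set $U\subset H$ to $G$ such that $u(a)u(b)$ is defined and equals $u(ab)$ whenever $a,b,ab\in U$.

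Such a map sends units to units, and we write $u_0$ for its restriction to $U\cap H_0$. Near the units it commutes with $\alpha$, $\beta$ and inversion. Let $J_0$ be the set of germs of local functors at units of $H$. A germ at $x$ is said to lie *over* $x$.

Let $u,v\in J_0$ lie over $x,y$, and let $h:x\to y$. An *arrow from $u$ to $v$ over $h$* is a germ at $h$ of a smooth map $\theta$ from $H$ to $G$ such that
$$\theta(b\,l\,a)=v(b)\,\theta(l)\,u(a) \tag{$*$}$$
for all composable triples $(b,l,a)$ near $(y,h,x)$. It is part of the condition that the right side is defined, so $\alpha\theta=u_0\alpha$ and $\beta\theta=v_0\beta$. Let $J$ be the set of these triples $(v,\theta,u)$, and put
$$\pi(v,\theta,u)=h,\qquad \mathrm{ev}(v,\theta,u)=\theta(h).$$

**Proposition–Definition 3.1.** *$J$ is a smooth groupoid with base $J_0$. The map $\pi:J\to H$ is an étale functor and $\mathrm{ev}:J\to G$ is a smooth functor. We call $J=J(H,G)$ the* groupoid of germs.

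*Proof.* Give $J_0$ the sheaf topology over $H_0$. Condition $(*)$ is open in $h$. So representatives of $v,\theta,u$ define a local section of $\pi$, which sends $l$ to the triple of their germs at $\beta l$, $l$, $\alpha l$. Two such sections that agree at a point agree near it. They are therefore the charts of a manifold structure for which $\pi$ is étale. In these charts source and target are those of $H$, and $\mathrm{ev}$ is $\theta$.

Let $(w,\eta,v)$ lie over $h'$ and $(v,\theta,u)$ over $h$. The product $\eta(l')\theta(l)$ is defined for composable pairs $(l',l)$ near $(h',h)$. Let $(j',j)$ be a second such pair with $j'j=l'l$. Then $b=jl^{-1}$ is near a unit, $j=bl$ and $l'=j'b$. Hence
$$\eta(l')\theta(l)=\eta(j')v(b)\theta(l)=\eta(j')\theta(j).$$
The multiplication of $H$ is a submersion. So there is a unique smooth germ $\eta\cdot\theta$ at $h'h$ with
$$(\eta\cdot\theta)(l'l)=\eta(l')\theta(l). \tag{$**$}$$
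It satisfies $(*)$, because
$$(\eta\cdot\theta)(bl'la)=\eta(bl')\theta(la)=w(b)\eta(l')\theta(l)u(a).$$
We take $(w,\eta\cdot\theta,u)$ as the product. Formula $(**)$ gives associativity. As it holds on a neighbourhood of $(h',h)$, the product reads in charts as that of $H$, and so is smooth.

The unit at $u$ is $(u,u,u)$. The inverse of $\theta$ is $l\mapsto\theta(l^{-1})^{-1}$, since $(*)$ gives $\theta(j)^{-1}\theta(l)=u(j^{-1}l)$ and $\theta(l)\theta(j)^{-1}=v(lj^{-1})$. In charts, units and inversion are again those of $H$. Finally $(**)$ shows that $\mathrm{ev}$ is a functor. ∎

**Proposition 3.2.** *Let $q:K\to H$ be an étale functor and $p:K\to G$ a smooth functor. There is exactly one smooth functor $\hat p:K\to J$ with $\pi\hat p=q$ and $\mathrm{ev}\,\hat p=p$. It is étale.*

*Proof.* For $k\in K$ let $\sigma_k$ be the germ at $q(k)$ of the local inverse of $q$ through $k$. If $k'k$ is defined, then
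$$\sigma_{k'}(l')\,\sigma_k(l)=\sigma_{k'k}(l'l)$$
for composable $(l',l)$ near $(qk',qk)$. Indeed the left side is defined because $q_0$ is injective near $\beta k$, and it is a lift of $l'l$ close to $k'k$.

Thus $\sigma_z$ and $p\sigma_z$ are germs of local functors for each unit $z$, and
$$\hat p(k)=(p\sigma_{\beta k},\ p\sigma_k,\ p\sigma_{\alpha k})$$
satisfies $(*)$. By $(**)$ it defines a functor. In charts this functor is $q$, so it is étale.

Let $r$ be another solution, and write $r(k)=(v,\theta,u)$. Then $r\sigma_k$ is a continuous local section of $\pi$ through $r(k)$, so it is the chart defined by this triple. Hence $\theta=\mathrm{ev}\,r\sigma_k=p\sigma_k$. The same argument at units determines $u$ and $v$. ∎

## 4. Coherent families.

Two germs $u,v$ over $x$ are *gauge equivalent* if they are joined by an arrow of $J$ over the unit $x$. Equivalently, there is a germ of a smooth map $c:H_0\to G$ with
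$$v(a)=c(\beta a)\,u(a)\,c(\alpha a)^{-1}$$
near $x$. The two descriptions are related by $c=\theta|_{H_0}$ and $\theta(a)=c(\beta a)u(a)$. Gauge equivalence is preserved by precomposition with a local functor.

**Definition 4.1.** A *coherent family* from $H$ to $G$ is an open set $\Phi\subset J_0$ with the following properties.

- **(C1)** $\Phi$ has a member over every point of $H_0$.
- **(C2)** If $u,v\in\Phi$ lie over $x,y$, every $h:x\to y$ lifts to an arrow from $u$ to $v$.
- **(C3)** $\Phi$ is a union of orbits of $J$.

Let $J_\Phi$ be the full open subgroupoid with base $\Phi$, and let $\pi_\Phi,\mathrm{ev}_\Phi$ be the restrictions of $\pi,\mathrm{ev}$. Conditions (C1) and (C2) say exactly that $\pi_\Phi$ is an étale extensor.

By (C2) and (C3), the members of $\Phi$ over a point form one gauge class. So two coherent families with a common member over each point are equal.

**Proposition 4.1.**

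(i) *For an étale fraction $(p,q)$ there is exactly one coherent family $\Phi(p,q)$ containing $\hat p(K_0)$.*

(ii) *Two étale fractions joined by a morphism have the same family.*

(iii) *The fraction $(\mathrm{ev}_\Phi,\pi_\Phi)$ has family $\Phi$. Every étale fraction with family $\Phi$ has exactly one morphism to it.*

*Proof.* (i) The set $\hat p(K_0)$ is open, and so is the union $\Phi$ of the orbits meeting it. Conditions (C1) and (C3) are clear.

For (C2), choose arrows $\xi:u\to\hat p(z)$ and $\zeta:v\to\hat p(z')$. Since $q$ is full, $\pi(\zeta)\,h\,\pi(\xi)^{-1}$ lifts to some $k:z\to z'$. Then $\zeta^{-1}\hat p(k)\xi$ lies over $h$. Uniqueness follows from the observation preceding the proposition.

(ii) For a morphism $m:(p',q')\to(p,q)$, uniqueness in Proposition 3.2 gives $\hat p\,m=\hat p'$. So $\Phi(p,q)$ contains $\hat p'(K'_0)$.

(iii) By the same uniqueness, $\widehat{\mathrm{ev}_\Phi}$ is the inclusion of $J_\Phi$ in $J$. For any étale fraction with family $\Phi$, the functor $\hat p$ takes values in $J_\Phi$ and is the only possible morphism. ∎

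## 5. Infinitesimally invertible functors.

At an object $x$ of a smooth groupoid, consider the anchor $A_x\to T_xG_0$ of its Lie algebroid. Its kernel is the isotropy Lie algebra and its cokernel is the normal space to the orbit.

A germ $u$ of a local functor induces a linear map $u_*$ on the direct sum of these two spaces, compatibly with composition. A gauge equivalence $c$ changes $u_*$ by the action of the arrow $c(x)$, which is an isomorphism.

Call a functor $f$ *infinitesimally invertible* if $f_*$ is bijective at every object. This property is invariant under $\cong$.

**Proposition 5.1.**

(i) *If $f_0$ is a submersion, then $\bar f$ is étale if and only if $f$ is infinitesimally invertible.*

(ii) *Let $f$ be infinitesimally invertible and surjective on orbits. Then $f^+_0$ is a surmersion and $\overline{f^+}$ is étale. If $f$ is also full, $f^+$ is a discrete extensor.*

*Proof.* (i) The functor $\bar f$ is the identity on objects. By right translation, it is étale if and only if it is bijective on Lie algebroids. This means that $A_K\to TK_0\times_{TG_0}A_G$ is bijective at each point. Equivalently, $f$ is bijective on the kernels of the anchors and injective on their cokernels. Surjectivity on the cokernels holds because $f_0$ is a submersion.

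(ii) Surjectivity on normal spaces says that $f_0$ is transversal to the orbits, so $f_0^+$ is a surmersion. The s-equivalence $d$ is infinitesimally invertible by (i), hence so is $f^+\cong fd$. Now apply (i) to $f^+$. If $f$ is full, so is $f^+$, which means that $\overline{f^+}$ is onto. ∎

## 6. The simplified calculus for discrete extensors.

In this section $\Sigma=\Sigma_d$.

**Theorem–Definition 6.1.** *Let $H$ and $G$ be arbitrary smooth groupoids.*

(i) *The map $\Phi\mapsto\gamma(\mathrm{ev}_\Phi)\gamma(\pi_\Phi)^{-1}$ is a bijection from the coherent families onto the arrows $H\to G$ of $\mathbf{GD}[\Sigma_d^{-1}]$. The family of $\gamma(f)$ is the one containing the germs of $f$. The composite of $\Phi$ and $\Psi$ is the family containing all germs $v\circ u$, where $u\in\Phi$ lies over $x$ and $v\in\Psi$ lies over $u_0x$.*

(ii) *The étale fractions representing a given arrow have a terminal object, namely $(\mathrm{ev}_\Phi,\pi_\Phi)$. It is unique up to a unique isomorphism, and we call it the* irreducible fraction *of the arrow. Every representative factors through it after composition with the equivalence $e$ of Proposition 2.2.*

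(iii) *An arrow is invertible if and only if the expansion of the numerator of its irreducible fraction is a discrete extensor. In particular, $H$ and $G$ are isomorphic if and only if there are discrete extensors $H\leftarrow K\to G$.*

(iv) *In the Dwyer–Kan localization of $\mathbf{GD}$ at $\Sigma_d$, every component of every mapping space is contractible.*

*Proof of (i) and (ii).* By Proposition 2.1 and the adjunction at the end of section 2, the arrows are the components of the category of étale fractions. By Proposition 4.1 these components are indexed by the coherent families, and each has the stated terminal object. The family of $\gamma(f)$ is read from the étale fraction $(f,1)$.

A composite is represented by an étale fraction with middle term $J_\Phi\times_GJ_\Psi$. Let $\sigma_u,\sigma_v$ be the local inverses of $\pi_\Phi,\pi_\Psi$ at the units $u,v$. At the unit $(u,v)$, the local inverse of the denominator is $a\mapsto(\sigma_u(a),\sigma_v(u(a)))$. The numerator sends this to $v(u(a))$.

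*Proof of (iii).* Let $\varphi$ have irreducible fraction $(p,q)$. We have $\varphi=\gamma(p^+)\gamma(qd)^{-1}$ by (P), so the condition is sufficient.

Conversely, let $\varphi$ have an inverse $\psi$. Let $\Phi,\Psi$ be their families and $(p',q')$ the irreducible fraction of $\psi$. Both $p:J_\Phi\to G$ and $p':J_\Psi\to H$ are bijective on orbits.

Take $u\in\Phi$ over $x$ and $v\in\Psi$ over $u_0x$. By (i), $v\circ u$ is gauge equivalent to the germ of the identity, so $v_*u_*$ is bijective. Exchanging $\Phi$ and $\Psi$ shows that $v_*$ is injective. Hence $v_*$ and $u_*$ are bijective. Near the unit $u$ we have $p=u\circ q$, so $p$ is infinitesimally invertible. By symmetry, so is $p'$.

By Proposition 5.1 it remains to prove that $p$ is full. The same proposition allows us to apply Proposition 2.2 to $p'^{+}$. Put
$$L=(J_\Psi^+)^\flat,\qquad q_1=p'^{+}e:L\to H,\qquad p_1=q'de:L\to G .$$
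Then $q_1$ is étale, and $p_1$ is full and surjective on objects. Moreover $\gamma(q_1)=\gamma(p'de)=\psi\gamma(p_1)$, so that $\varphi\gamma(q_1)=\gamma(p_1)$.

Let $z\in L_0$, and let $u\in\Phi$ lie over $q_1(z)$. By (i), the germs at $z$ of $u\circ q_1$ and of $p_1$ lie in the same family, so they are gauge equivalent. Compose with the local inverse of $q_1$. We find that $\hat p_1(z)$ is gauge equivalent to $u$, where $\hat p_1:L\to J(H,G)$ is given by Proposition 3.2 for the pair $(p_1,q_1)$. Thus $\hat p_1$ takes values in $J_\Phi$, and $p_1=p\,\hat p_1$.

Since $p_1$ is full, every arrow of $G$ between the images of two objects of $\hat p_1(L_0)$ lifts to an arrow of $J_\Phi$ between them. These objects meet every orbit of $J_\Phi$, because $p_1$ is surjective on objects and $p$ is injective on orbits. Hence $p$ is full.

*Proof of (iv).* We use the following result [N, §3]. Let $W$ be a class of arrows of a category that contains the isomorphisms and is stable under composition and under arbitrary base change. Then the mapping spaces of the Dwyer–Kan localization at $W$ are the nerves of the categories of spans with left leg in $W$.

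Here that category is $\mathrm{Fr}(H,G)$. An adjunction induces a homotopy equivalence of nerves, so we may replace it by the category of étale fractions. Each component of the latter has a terminal object. ∎

The arrows are infinitesimal data. Indeed, differentiation is an equivalence from local Lie groupoids and germs of their morphisms to Lie algebroids [CMS, §2.4]. Applying this near a unit identifies $J_0$ with the sheaf of germs of Lie algebroid morphisms $A_H\to A_G$. Let $\mathcal E$ be its quotient sheaf by gauge equivalence.

**Corollary 6.1.** *If the source fibres of $H$ are connected, the arrows $H\to G$ of $\mathbf{GD}[\Sigma_d^{-1}]$ are the global sections of $\mathcal E$.*

*Proof.* A coherent family is the inverse image in $J_0$ of a section of $\mathcal E$. Conversely, let $\Phi$ be the inverse image of a section. It is open and satisfies (C1).

The arrows of $H$ that lift between members of $\Phi$ form a subgroupoid. It contains a neighbourhood of the units, because a local functor satisfies $(*)$ with $\theta=u=v$. So it is all of $H$, which gives (C2).

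Finally let $\xi:u\to w$ with $u\in\Phi$. Choose $\zeta:u\to v$ over $\pi(\xi)$ with $v\in\Phi$. Then $\xi\zeta^{-1}$ is a gauge equivalence, so $w\in\Phi$. ∎

**Example 6.1.** Let $H,G$ be Lie groups. Then $J_0$ is the discrete set of homomorphisms $\mathfrak h\to\mathfrak g$. An arrow from $u$ to $v$ is a pair $(h,g)$ with $v\circ\mathrm{Ad}_h=\mathrm{Ad}_g\circ u$. So the arrows $H\to G$ are the $G$-conjugacy classes of homomorphisms $\mathfrak h\to\mathfrak g$ that are stable under $\mathrm{Ad}(H)$. For $\Sigma_s$ one obtains instead the conjugacy classes of group homomorphisms.

**Remark 6.1.** The bijection in (i) persists if only second countable groupoids are admitted. Proposition 2.1 is unchanged, and countably many local sections suffice to refine a fraction to an étale one.

It remains to see that any second countable open set $W\subset J_\Phi$ lies in a second countable open subgroupoid that is an extensor over $H$. Enlarge $\alpha W\cup\beta W$ to a set $B\subset\Phi$ by adding countably many charts covering $H_0$. Choose countably many charts of $J|_B$ whose images cover the groupoid induced by $H$ on $B$. These charts and $W$ generate the required subgroupoid. Taking $W$ empty shows that every family occurs. Taking for $W$ the union of the images of two étale fractions with family $\Phi$ shows that they lie in one component.

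## 7. The two classes with a simplified calculus.

To exclude other classes we use a very weak form of the calculus.

**Definition 7.1.** A fraction $(p',q')$ with middle term $K'$ is a *multiple* of $(p,q)$ if there are an equivalence $r:L\to K'$ and a functor $m:L\to K$ with $qm\cong q'r$ and $pm\cong p'r$. The class $\Sigma$ has *property* (D) if every arrow of $\mathbf{GD}[\Sigma^{-1}]$ has a representative of which all its representatives are multiples.

Let $Z$ be the ideal of germs at $0$ of smooth functions on $\mathbb R$ that vanish for $t\le0$. It is non-zero and $Z=tZ$. By Nakayama's lemma it is not finitely generated. Fix also a smooth function $\mu$ on $\mathbb R$ whose zero set is $[0,\infty)$.

Let $S$ be the groupoid of the action $s\cdot(y,x)=(y,x+sy)$ of $\mathbb R$ on $\mathbb R^2$. Let $\ell:S\to\mathbb R$ be the homomorphism recording $s$. The coordinate $y$ is constant on orbits, and the action is free where $y\ne0$.

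Let $(p,q)$ be a fraction from $H$ to $S$, with $q$ any extensor, and let $\xi$ be a germ at $0$ of a curve in $H_0$. Consider all smooth germs $n(t,\varepsilon)\in K$ at $(0,0)$ such that
$$n(t,\varepsilon)\in N_{z(t)},\qquad n(t,0)=z(t)$$
for some smooth lift $z$ of $\xi$. Let $I(p,q,\xi)$ be the set of the germs
$$t\mapsto\partial_\varepsilon\,\ell p\,n(t,\varepsilon)\big|_{\varepsilon=0}.$$

**Proposition 7.1.** *$I(p,q,\xi)$ is a finitely generated ideal. If $p_0z(t)$ lies off the axis $y=0$ for $t<0$, it is a proper subset of $Z$.*

*Proof.* Since $\bar q$ is a surmersion, any two lifts of $\xi$ are joined near $0$ by a smooth family of arrows lying over units. Conjugation does not change $\ell p$, so we may fix $z$.

The groups $N_{z(t)}$ form a smooth bundle, and their Lie algebras form a vector bundle of finite rank. The derivatives $\partial_\varepsilon n(t,0)$ range over all germs of sections of this vector bundle. So $I$ is the image of a finitely generated module under a linear map.

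Under the last hypothesis, $pn(t,\varepsilon)$ is a unit for $t<0$. Thus $I\subset Z$, and equality is impossible. ∎

**Theorem 7.1.** *Let $\mathcal C$ be a Serre class. Then $\Sigma_{\mathcal C}$ has property* (D) *if and only if it is $\Sigma_s$ or $\Sigma_d$.*

*Proof.* For $\Sigma_d$, property (D) follows from Theorem–Definition 6.1(ii). For $\Sigma_s$, take two representatives of an arrow, and let $r,m$ be the projections of $K'\times_HK$. Then $qm=q'r$ and $\gamma(pm)=\gamma(p'r)$, so $pm\cong p'r$ by (P).

Now assume (D), and assume that $\mathcal C$ contains a non-trivial group. If $\mathcal C$ contains a group of positive dimension, it contains the closure of a non-trivial one-parameter subgroup. It then contains the circle, which is a quotient of that closure, and hence $\mathbb Z/2$. So in every case $\mathcal C$ contains a non-trivial discrete group $N$.

*Step 1: $\mathcal C$ contains all discrete groups.* Let $\kappa$ be an infinite cardinal, and let $G$ be the free product of $\kappa$ copies $N_i$ of $N$. The fractions $\mathrm{pt}\leftarrow N_i\to G$ all represent the same arrow, since each receives a morphism from $\mathrm{pt}\leftarrow\mathrm{pt}\to G$. By (D) they are all multiples of one fraction $(p,q)$.

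The middle term of $(p,q)$ is transitive, with an isotropy group $T\in\mathcal C$. By Definition 7.1, $p(T)$ contains a conjugate of each $N_i$. Also $p(T)\in\mathcal C$, since it is the quotient of $T$ by an open normal subgroup.

By the Kurosh subgroup theorem, $p(T)$ contains a free product of $\kappa$ non-trivial groups. Grouping the factors in pairs and choosing an element of infinite order in each pair gives a free subgroup of rank $\kappa$. Hence $\mathcal C$ contains all free groups, and so all discrete groups.

*Step 2: $\mathcal C$ contains no other group.* Otherwise it contains the circle and $\mathbb Z$, hence their extension $\mathbb R$. Let $H$ be the manifold $\mathbb R$, with units as its only arrows, and define $f:H\to S$ by $f(t)=(\mu(t),0)$.

Let $\lambda$ be a smooth function vanishing for $t\le0$. Let $q_\lambda:K_\lambda\to H$ be the trivial bundle of groups with fibre $\mathbb R$, and put
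$$p_\lambda(t,s)=\big(\lambda(t)s;\ f(t)\big).$$
This is a functor to $S$ because $\lambda\mu=0$. The unit section is a morphism $(f,1)\to(p_\lambda,q_\lambda)$, so all these fractions represent $\gamma(f)$. By (D) they are multiples of one representative $(p,q)$.

Take $\xi(t)=t$. The point $p_0z(t)$ lies in the orbit of $f(t)$, so $I(p,q,\xi)$ is a proper subset of $Z$.

On the other hand, let $r:L\to K_\lambda$ and $m$ be as in Definition 7.1. The orbits of $K_\lambda$ are points, so $r_0$ is a surmersion and $L=r_0^*K_\lambda$. A local section of $r_0$ therefore lifts the arrows $(t,\varepsilon)$ to isotropy arrows $n'(t,\varepsilon)$ of $L$, with $n'(t,0)$ a unit. Put $n=mn'$. Since $H$ has only units, $qm=q_\lambda r$, so $n$ is one of the families defining $I(p,q,\xi)$.

Isomorphic functors to $S$ give the same value of $\ell$ on isotropy arrows. Hence $\ell p\,n(t,\varepsilon)=\lambda(t)\varepsilon$, and $\lambda\in I(p,q,\xi)$. As $\lambda$ was arbitrary, $I(p,q,\xi)=Z$, a contradiction. ∎

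Thus the calculus fails for finite kernels, for compact kernels, and for the class of all extensors.

## 8. Application to spaces of leaves and orbit sheaves.

The arrows of $\mathbf{GD}[\Sigma_e^{-1}]$ can nevertheless be computed when the source is *regular*, by which we mean that its anchor has locally constant rank.

The *orbit sheaf* $|G|$ is the coequalizer of $\alpha,\beta:G\rightrightarrows G_0$ among sheaves on the site of manifolds. A germ of a section of $|G|$ is a germ of a smooth map to $G_0$, two such being identified when a germ of a map to $G$ joins them. An extensor $q$ induces an isomorphism of orbit sheaves, because $q_0$ and $\bar q$ have local sections. So $G\mapsto|G|$ is a functor on $\mathbf{GD}[\Sigma_e^{-1}]$.

**Theorem 8.1.** *If $H$ is regular and $G$ is arbitrary, the map*
$$\mathbf{GD}[\Sigma_e^{-1}](H,G)\longrightarrow\mathrm{Hom}(|H|,|G|)$$
*is bijective. If $H$ is an étale groupoid, both sets are identified with the set of coherent families.*

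*Proof.* Suppose first that $H$ is étale, so that $H_0$ is open in $H$. Then $J_0$ consists of all germs of maps $H_0\to G_0$, and $(*)$ reduces to $\alpha\theta=u\alpha$ and $\beta\theta=v\beta$. A coherent family is therefore the set of germs representing a section $\phi\in|G|(H_0)$ with $\alpha^*\phi=\beta^*\phi$. Such a section is the same as a morphism $|H|\to|G|$. By Theorem–Definition 6.1, the composite
$$\mathbf{GD}[\Sigma_d^{-1}](H,G)\to\mathbf{GD}[\Sigma_e^{-1}](H,G)\to\mathrm{Hom}(|H|,|G|)$$
is bijective for every $G$.

It suffices to show that the first map is onto. Let $q:K\to H$ be any extensor. Surjectivity of the composite for the target $K$ gives an arrow $\psi:H\to K$ of $\mathbf{GD}[\Sigma_d^{-1}]$ with $|\psi|=|q|^{-1}$. Injectivity for the target $H$ gives $\gamma(q)\psi=1$. So $\psi$ becomes the inverse of $q$ in $\mathbf{GD}[\Sigma_e^{-1}]$, and the fraction $(p,q)$ is the image of $\gamma(p)\psi$.

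Now let $H$ be regular. It is enough to show that $H$ is isomorphic in $\mathbf{GD}[\Sigma_e^{-1}]$ to an étale groupoid. Let $T\to H_0$ be a disjoint union of local transversals, complementary to the orbits and meeting all of them. The induced groupoid $H_T$ is equivalent to $H$ and has zero anchor. So $\ker d\alpha=\ker d\beta$ on $H_T$.

Near each arrow $h$ we therefore have $\beta=\tau_h\circ\alpha$ for a unique germ of diffeomorphism $\tau_h$ of $T$. The map $h\mapsto\tau_h$ is a functor to the groupoid of germs of diffeomorphisms of $T$. In the sheaf charts it reads as $\alpha$, so it is a submersion. It is thus an extensor onto its image, which is open and hence an étale groupoid. ∎

Between two pseudogroups, a coherent family is the set of germs of a smooth morphism in the sense of Álvarez López and Masa [AM], and composition is the same. The proof above therefore gives the following.

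**Corollary 8.1.** *The full subcategory of regular groupoids in $\mathbf{GD}[\Sigma_e^{-1}]$ is equivalent to the category of pseudogroups and their smooth morphisms.*

**Proposition 8.1.** *Without regularity, the map of Theorem 8.1 need not be surjective.*

*Proof.* Let $\Gamma$ be the discrete group of diffeomorphisms of $\mathbb R$ that are the identity on $(-\infty,0]$. The function $t\mu(t)$ is $\Gamma$-invariant, so
$$(s,\delta)\cdot(t,x)=\big(\delta t,\ x+st\mu(t)\big)$$
is an action of $\mathbb R\times\Gamma$ on $\mathbb R^2$. Let $H$ be its groupoid, and put $f(t,x)=(\mu(t),x)\in S_0$. For $h=(s,\delta;t,x)$ we have $f(\beta h)=(st)\cdot f(\alpha h)$. So $f$ defines a morphism $|H|\to|S|$.

Suppose that this morphism comes from a fraction $(p,q)$. Choose a section $z$ of $q_0$ near the origin. There is a smooth function $c$ with $p_0z(o)=c(o)\cdot f(o)$ for $o$ near the origin. For an arrow $k:z(o)\to z(o')$ put
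$$\chi(k)=\ell p(k)-c(o')+c(o).$$
Then $\chi$ is additive, equals $\ell p$ on isotropy arrows, and satisfies $f(o')=\chi(k)\cdot f(o)$. The action defining $S$ is free where $y\neq0$. So $\chi(k)=st$ whenever $q(k)=(s,\delta;t,x)$ with $t<0$.

Since $\bar q$ is a surmersion, there is a smooth germ
$$a(t,\varepsilon):z(t,0)\to z\big(t,\varepsilon t\mu(t)\big)$$
lifting $(\varepsilon,1;t,0)$. Multiplying on the right by $a(t,0)^{-1}$, we may assume that $a(t,0)$ is a unit. Put $w(t)=\partial_\varepsilon\chi(a(t,\varepsilon))|_{\varepsilon=0}$. Then $w(t)=t$ for $t\le0$.

For $\delta\in\Gamma$, choose likewise a smooth germ $g(t,x):z(t,x)\to z(\delta t,x)$ lifting $(0,\delta;t,x)$. Put
$$n(t,\varepsilon)=a(t,\varepsilon)^{-1}\,g\big(t,\varepsilon t\mu(t)\big)^{-1}\,a(\delta t,\varepsilon)\,g(t,0).$$
This lies in $N_{z(t,0)}$ and is a unit for $\varepsilon=0$.

The two factors $g$ contribute nothing to $\chi(n)$. For $t\ge0$ they involve the same arrow, and for $t<0$ the function $\chi$ vanishes on both. Hence $w\circ\delta-w\in I(p,q,\xi)$, where $\xi(t)=(t,0)$.

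Since $w'(0)=1$, for each $\lambda\in Z$ the germ $w^{-1}\circ(w+\lambda)$ is a germ of diffeomorphism equal to the identity for $t\le0$. By a cut-off it extends to some $\delta\in\Gamma$, and then $w\circ\delta-w=\lambda$. So $Z\subset I(p,q,\xi)$. This contradicts Proposition 7.1, since $p_0z(t,0)$ has first coordinate $\mu(t)\neq0$ for $t<0$. ∎

## Appendix. Comments on earlier work.

**A.1. Sources of the ideas.** Extensors, expansions and the characterization of an irreducible fraction as a terminal object come from [P]. One difference should be noted. In [P] the other representatives map onto the irreducible one by s-equivalences. Here the comparison functor is étale but need not be surjective, so the irreducible fraction behaves like a maximal atlas.

The description of a localization by components of categories of spans is taken from [J, N]. For étale $H$, the groupoid $J(H,G)$ is a form of Carchedi's étalé realization of a stack [C]. Condition $(*)$ is what makes the construction work for a non-étale source.

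The morphisms of pseudogroups in [AM] generalize Haefliger's étalé morphisms and are the model for Definition 4.1. They are compared with bibundles in [AM, Example 30.7]. The presentation of a regular groupoid as an extension of a foliation groupoid is due to Moerdijk [Mo].

**A.2. Related results.** Trentinaglia [T] obtains a Gabriel–Zisman calculus for full, completely transversal homomorphisms. He first keeps only the functors preserving ineffective isotropy, and then divides by a relation called natural congruence. Our categories are localizations of the whole of $\mathbf{GD}$, with no preliminary restriction or quotient.

Miyamoto [Mi] compares submersive bibundles with maps of diffeological orbit spaces, for lift-complete étale groupoids. Theorem 8.1 concerns orbit sheaves and all arrows.

To our knowledge, Theorem–Definition 6.1, Theorems 7.1 and 8.1, and Proposition 8.1 are new.

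**A.3. What is not settled.** For $\Sigma_e$ and a non-regular source, we have only the description of Proposition 2.1. We do not know whether the orbit sheaf functor is faithful there. The groupoid in Proposition 8.1 is not second countable, and we have no second countable example. The classes smaller than $\Sigma_s$, also suggested in [P], are not treated here.

## References

[AM] J. A. Álvarez López and X. M. Masa, *Morphisms between complete Riemannian pseudogroups*, Topology Appl. 155 (2008); arXiv:1311.3511.

[C] D. Carchedi, *Sheaf theory for étale geometric stacks*, arXiv:1011.6070.

[CMS] A. Cabrera, I. Mărcuț and M. A. Salazar, *On local integration of Lie brackets*, J. reine angew. Math. 760 (2020); arXiv:1703.04411.

[J] J. F. Jardine, *Cocycle categories*, in *Algebraic Topology*, Abel Symposia 4, Springer, 2009.

[Mi] D. Miyamoto, *Lie groupoids determined by their orbit spaces*, arXiv:2310.11968.

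[Mo] I. Moerdijk, *Lie groupoids, gerbes, and non-abelian cohomology*, K-Theory 28 (2003).

[MZ] R. Meyer and C. Zhu, *Groupoids in categories with pretopology*, Theory Appl. Categ. 30 (2015).

[N] J. Nuiten, *Localizing ∞-categories with hypercovers*, arXiv:1612.03800.

[P] J. Pradines, *Morphisms between spaces of leaves viewed as fractions*, Cahiers Topologie Géom. Différentielle Catég. 30 (1989), 229–246. Numbering and appendix are those of arXiv:0803.4209.

[Pr] D. A. Pronk, *Etendues and stacks as bicategories of fractions*, Compositio Math. 102 (1996), 243–303.

[R] D. M. Roberts, *Internal categories, anafunctors and localisations*, Theory Appl. Categ. 26 (2012).

[RZ] C. L. Rogers and C. Zhu, *On the homotopy theory for Lie ∞-groupoids, with an application to integrating $L_\infty$-algebras*, Algebr. Geom. Topol. 20 (2020).

[T] G. Trentinaglia, *Reduced smooth stacks?*, arXiv:1412.3778.
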